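\documentclass{amsart}

\usepackage[utf8]{inputenc}
\usepackage{enumerate}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\FF}{\mathcal F}
\newcommand{\GG}{\mathcal G}
\newcommand{\MM}{\mathcal M}
\newcommand{\mm}{\mathfrak m}
\newcommand{\Sing}{\operatorname{Sing}}

\begin{document}
\title[Radial Foliations]{Radial Foliations in Arbitrary Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cano and Molina-Samper proved that the singular radial foliated spaces over $(\C^3,\mathbf 0)$ are open books. We determine the exact range of this statement: it is true in dimension four and false in every dimension $n\geq5$. We also obtain a structure theorem in all dimensions. A singular radial germ is generated by $fdg-gdf$, where the map $(f,g)$ has a Milnor fibration over a punctured ball of $\C^2$ with simply connected fiber. The germ is an open book exactly when this fiber has non-zero Euler characteristic. The last section contains the counterexamples and some almost radial examples.
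\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
Blowing-ups usually simplify the singular points of a foliation without removing them. In dimension two, the only singular germ that can be made regular, with normal crossings with the exceptional divisor, is
$$
ydz-zdy=0.
$$
The same equation defines the ``open book'' foliation on $(\C^n,\mathbf 0)$.

Cano and Molina-Samper \cite{CM} call a foliated space {\em almost radial} when it can be made regular in this sense by blowing up invariant centers. They call it {\em radial} when, moreover, the first center and the initial divisor cut out the origin. Their definitions are given in any dimension. Their main theorem says that singular radial germs in dimension three are open books. Its proof relies on the geometry of Hirzebruch surfaces and follows the blowing-ups one at a time. We know of no earlier result on the question in higher dimension.

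Here we show that the open book characterization holds if and only if $n\leq4$. The simplest counterexample is the pencil of quadrics in $\C^5$ with first integral
$$
\frac{av_1+bv_2}{bv_1+cv_2},
$$
which is resolved by three blowing-ups. There are also counterexamples of arbitrarily large order.

The positive part follows from a theorem valid in all dimensions. Every singular radial germ is a pencil $f/g$ whose members are all resolved simultaneously. The map $(f,g)$ has a Milnor fibration with simply connected fiber $\Lambda$, and the germ is an open book if and only if $\chi(\Lambda)\ne0$. This accounts for the threshold, since $\Lambda$ is a Stein manifold of dimension $n-2$ and so $\chi(\Lambda)>0$ for $n\leq4$. Our hypothesis is weaker than radiality, also for $n=3$: the resolution may be any projective modification that factors through the blowing-up of the origin.

The first integral is built on one component of the exceptional divisor and then carried to the others by means of transverse projective structures. On the first component we need an instance of a conjecture of Touzet about regular foliations on rationally connected manifolds; see \cite{Bru}, \cite{Dru} and \cite{Fig} for surfaces, weak Fano manifolds and certain threefolds. It is an auxiliary step for us and we include a proof. We borrow the use of the conormal bundle from Brunella \cite{Bru}, rank two bundles from Bogomolov and Reider \cite{Rei}, the formalism of Godbillon-Vey sequences \cite{CLLPT}, and the extension from plane sections from Cerveau and Mattei \cite{CeM}. The topological part rests on a theorem of A'Campo \cite{AC}.

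We do not give normal forms for $n\geq5$, nor a classification of almost radial germs. The final examples show that the latter class is much larger. Its members need not have a meromorphic first integral, and every pencil in $n-1$ variables occurs as a hyperplane section of one of them.

\section{Resolutions of Foliated Spaces}
In this section we recall the definitions of \cite{CM}, introduce the resolutions we work with, and state the results. We assume $n\geq3$ and denote by $\mm$ the maximal ideal of $\OO_{\C^n,\mathbf 0}$.

\subsection{Radial Germs}
A {\em foliated space} $(M,E,\FF)$ consists of a complex manifold, a normal crossings divisor with non-singular components, and a codimension one singular holomorphic foliation. A component of $E$ is {\em dicritical} if it is not invariant. By a {\em dicritical stratum} we mean $M$ or a connected component of an intersection of dicritical components.

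A point is {\em simple regular} if there are local coordinates $(x,y_1,\ldots,y_{n-1})$ such that $\FF$ is given by $dx=0$ and $E\subset(xy_1\cdots y_{n-1}=0)$. If all the points are simple regular, then $\FF$ is transverse to the dicritical strata and the invariant components are closed leaves.

A blowing-up is {\em admissible} if its center $Y$ is non-singular, irreducible, invariant and has normal crossings with $E$. The new divisor is the inverse image of $E\cup Y$. Subvarieties of $\Sing(\FF)$ count as invariant. A germ $\MM=((\C^n,\mathbf 0),E,\FF)$ is {\em almost radial} if a finite sequence of admissible blowing-ups makes all the points simple regular. A singular germ is {\em radial} if the first center $Y$ of such a sequence can be chosen with
\begin{equation}\label{eq:control}
I_Y+\sum_D I_D=\mm,
\end{equation}
where $D$ runs over the components of $E$. As in the proof of the main theorem of \cite{CM}, this {\em control condition} is imposed at the origin.

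\subsection{Central Models}
\begin{definition}
A {\em regular model} of $\MM$ is a projective bimeromorphic morphism $\pi:X\to(\C^n,\mathbf 0)$, with $X$ non-singular, together with a normal crossings divisor $\tilde E$ containing $\pi^{-1}(E)$ and the exceptional locus, such that all the points of $(X,\tilde E,\tilde\FF)$ are simple regular. Here $\tilde\FF$ is the transform of $\FF$ and $X$ is a germ along $K=\pi^{-1}(\mathbf 0)$. The model is {\em central} if $\mm\OO_X$ is invertible.
\end{definition}

The normal bundle $N$ of a regular codimension one foliation has locally constant transition functions along each leaf, and $c_1(N)^2=0$ in complex cohomology \cite{BB}. We also use the negativity lemma \cite[Lemma 3.39]{KM}: an effective exceptional divisor with non-negative degree on all the contracted curves is zero.

\begin{lemma}\label{lem:dicritical}
The exceptional components of a regular model are dicritical.
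\end{lemma}
\begin{proof}
An invariant component $D$ is a leaf, so $\OO(D)|_D\simeq N|_D$ is flat. Hence $D$ has non-negative degree on every compact curve, and it is not exceptional.
\end{proof}

\begin{proposition}\label{prop:central}
A singular radial germ has a central model.
\end{proposition}
\begin{proof}
A sequence satisfying \eqref{eq:control} gives a regular model. At each point, $\mm\OO_X$ is generated by monomials in the coordinates $(x,y)$. Each ideal in \eqref{eq:control} pulls back to the ideal of a divisor with dicritical components, unless it defines a non-singular invariant hypersurface $D$. In that case write $\pi^*D=D'+A$, where $D'$ is the strict transform and $A$ is exceptional. Let us show that $\OO(-A)\subset\mm\OO_X$.

The leaf $D'$ is simply connected, being a modification of the germ $D$. Hence $\OO(D')|_{D'}\simeq N|_{D'}$ is trivial, and $A|_{D'}$ is the divisor of a holomorphic function. This function descends to $D$ and extends to a germ $\gamma\in\OO_{\C^n,\mathbf 0}$.

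Suppose that $\gamma(\mathbf 0)\neq0$. Then $A$ is disjoint from $D'$, and the connected set $K$ lies in $D'$. So $c_1(N)$ vanishes near $K$. If $\omega$ generates $\FF$, the zero divisor $Z$ of $\pi^*\omega$ is exceptional and $\OO(-Z)\simeq N$. The negativity lemma gives $Z=0$. Then $\pi^*\omega$ has no zeros, which is absurd since $\omega(\mathbf 0)=0$.

Thus $\gamma\in\mm$. At a point of $D'=(x=0)$, let $y^a$ be the equation of $A$. The monomial $y^a$ occurs in the Taylor series of $\gamma\circ\pi$, which belongs to the monomial ideal $\mm\OO_X$. Therefore $y^a\in\mm\OO_X$. Outside $D'$ the inclusion is obvious.

It follows that $\mm\OO_X$ is a sum of ideals of divisors with dicritical components. Such a sum becomes invertible after finitely many blowing-ups of intersections of two dicritical components \cite{Gow}. These blowing-ups involve only the coordinates $y$, so all the points remain simple regular.
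\end{proof}

\subsection{Main Statements}
We write $B_\epsilon\subset\C^n$ and $B'_\delta\subset\C^2$ for open balls centered at the origin.

\begin{theorem}\label{th:structure}
Let $\MM=((\C^n,\mathbf 0),E,\FF)$ be a singular germ with a central model $\pi:X\to(\C^n,\mathbf 0)$; for instance, a radial germ. There is a map $F=(f,g):(\C^n,\mathbf 0)\to(\C^2,\mathbf 0)$ with the following properties:
\begin{enumerate}[a)]
\item The form $fdg-gdf$ generates $\FF$ and $\Sing(\FF)=F^{-1}(\mathbf 0)$. The map $\Phi=(f/g)\circ\pi:X\to\PP^1$ is holomorphic and is a submersion on each dicritical stratum.
\item For $0<\delta\ll\epsilon\ll1$, the map
$$
F:\overline B_\epsilon\cap F^{-1}(B'_\delta\setminus\{\mathbf 0\})\to B'_\delta\setminus\{\mathbf 0\}
$$
is a locally trivial fibration. Its fiber $\Lambda$ is connected and simply connected.
\item The foliation $\FF$ is an open book if and only if $\chi(\Lambda)\neq0$. In this case there are coordinates $x_1,\ldots,x_{n-2},y,z$ such that
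\begin{equation}\label{eq:book}
\FF=(ydz-zdy=0),\qquad E\subset(x_1\cdots x_{n-2}\,yz=0).
\end{equation}
\end{enumerate}
\end{theorem}

\begin{theorem}\label{th:main}
Consider singular germs of foliated spaces over $(\C^n,\mathbf 0)$.
\begin{enumerate}[a)]
\item If $n\leq4$, the following are equivalent: to be radial, to have a central model, and to be of the form \eqref{eq:book} in suitable coordinates.
\item For each $n\geq5$ there are radial germs, with $E=\emptyset$, that are not open books. Their order at the origin is unbounded.
\item If $n=5$, a radial germ is an open book if and only if its singular locus is irreducible. Otherwise the singular locus has exactly two components.
\end{enumerate}
\end{theorem}

\section{Restrictions of Regular Foliations to Surfaces}
This section gathers the tools for the construction of the first integral.

\subsection{Connections}
Let $\GG$ be a regular codimension one foliation on a projective manifold $W$. It is given by local submersions $x_a$ with $x_a=h_{ab}(x_b)$. We write $h',h''$ for the derivatives of $h_{ab}$ at $x_b$, and $\{h\}=(h''/h')'-\frac12(h''/h')^2$ for its Schwarzian derivative. Sections of $N^k$ satisfy $s_a=(h')^ks_b$.

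Consider a morphism $S\to W$ from a non-singular projective surface, whose image is not contained in a leaf. We keep the names $x_a$ and $N$ for the pull-backs, and we also view $N$ as a divisor. Then $N\cdot N=0$, and the forms $dx_a$ give a non-zero map $N^{-1}\to\Omega^1_S$.

An {\em affine connection} $u$ and a {\em projective connection} $q$, on $S$ or on $W$, are collections of meromorphic functions such that
$$
u_b=h'u_a+h''/h',\qquad q_b=(h')^2q_a+\{h\}.
$$
A {\em prolongation} of $q$ is a collection $r$ such that
$$
r_b=(h')^3r_a+2h'h''q_a+\{h\}'.
$$
The obstructions to finding $u$, $q$, $r$ with poles bounded by an effective divisor $B$ lie in $H^1(S,N^{-k}(B))$, for $k=1,2,3$ respectively. For $r$ we assume here that the poles of $q$ are bounded by $B$. Differentiation of the transformation rules shows that
$$
\theta=du_a-\left(\tfrac12u_a^2+q_a\right)dx_a,\qquad \vartheta=dq_a-r_adx_a
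$$
are global meromorphic sections of $\Omega^1_S\otimes N^{-1}$ and $\Omega^1_S\otimes N^{-2}$.

A {\em transverse projective structure} is a projective connection of the form $q_a=Q_a(x_a)$, with $Q_a$ holomorphic. The solutions of $\{\psi\}=Q_a$ give local submersions $\psi(x_a)$ to $\PP^1$, unique up to $\mathrm{PGL}_2(\C)$. Thus there are a monodromy representation and a developing map.

\subsection{Positivity}
We use the Hodge index theorem and the following standard results.
\begin{itemize}
\item[(Z)] If $D\cdot D=0$, then $D$ or $-D$ is pseudoeffective. If such a $D$ is pseudoeffective and not nef, its Zariski decomposition $D=P+R$ has $P$ nef, $R$ effective, $P$ orthogonal to the components of $R$, and $P^2=-R^2>0$.
\item[(V)] (Kawamata-Viehweg, \cite[\S5]{EV}.) If $P$ is a nef and big $\Q$-divisor whose fractional part has normal crossings support, then $H^1(S,\OO(-\lceil P\rceil))=0$.
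\item[(B)] (Bogomolov-Sommese, \cite[\S6]{EV}.) If $D$ has normal crossings, there is no non-zero map from a big line bundle to $\Omega^1_S(\log D)$.
\item[(G)] (\cite[Chapter V]{Har}, \cite[Chapter 10]{Bad}.) Let $Z\subset W$ be a non-singular complete intersection of hyperplane sections, with $\dim Z\geq1$. Meromorphic functions on a connected neighborhood of $Z$ extend to rational functions on $W$.
\end{itemize}
In particular, assume that $N$ is pseudoeffective and not nef, and write $N=P+R$ as in (Z). After blowing up points of $R$, its support has normal crossings, and (V) gives
\begin{equation}\label{eq:vanishing}
H^1(S,N^{-k}(\lfloor kR\rfloor))=0,\qquad k\geq1.
\end{equation}

\section{Regular Foliations over Modified Projective Spaces}
This section is devoted to the following statement. It will be applied to the component of $K$ that comes from the blowing-up of the origin.

\begin{proposition}\label{prop:root}
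Let $W\to\PP^m$, $m\geq2$, be a birational morphism from a projective manifold. Any regular codimension one foliation $\GG$ on $W$ is given by a submersion $W\to\PP^1$.
\end{proposition}

Choose a non-invariant line $C_0\subset\PP^m$ over a neighborhood of which the morphism is an isomorphism. It has finitely many tangencies with $\GG$, so a general plane containing $C_0$ is transverse to $\GG$ along $C_0$. Blowing up this plane away from $C_0$, we get a surface $S$ with a morphism to $W$. Note that $S$ is simply connected, and that linear and numerical equivalence agree on it.

Let $H$ be the class of a line. We have $N\cdot H\geq2$, because the $dx_a$ give a non-zero section of $\Omega^1_{C_0}\otimes N$. Hence $N$ is pseudoeffective. Moreover, the obstruction in $H^1(S,N^{-1})$ to a holomorphic affine connection is not zero, since otherwise the forms $u_adx_a$ would define a holomorphic connection on $N$.

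\subsection{Existence of a Fibration}
\begin{lemma}\label{lem:half}
Let $D$ be a nef divisor on $S$ with $D^2=0$ and $D\cdot H>0$. For each non-zero $\xi\in H^1(S,\OO(-D))$ there is an effective divisor $B\equiv bD$, with $0<b\leq1/2$, such that $\xi$ maps to zero in $H^1(S,\OO(B-D))$.
\end{lemma}
\begin{proof}
Let $0\to\OO(-D)\to V\to\OO\to0$ be the extension defined by $\xi$. By Riemann-Roch, the bundle of traceless endomorphisms has $\chi(\operatorname{End}_0V)=3+D^2=3$. Hence
$$
h^0(\operatorname{End}_0V)+h^0(\operatorname{End}_0V\otimes K_S)\geq3.
$$
There is thus a non-zero nilpotent map $V\to V(L)$, with $L=K_S$ or $L=0$. Indeed, sections of the second kind have determinant in $H^0(2K_S)=0$. If there are none, the determinant is a quadratic form on a space of dimension at least three, and it has a non-trivial zero.

The kernel of this map is a line bundle $\OO(M)$, and the quotient of $V$ by it is $I_Z(-D-M)$, with $Z$ finite. Put $A=2M+D$. By nilpotency, $A+L$ is linearly equivalent to an effective divisor, so $A\cdot H\geq0$. The equality $c_2(V)=0$ gives $A^2=4\operatorname{length}(Z)\geq0$.

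The map $\OO(M)\to\OO$ is not zero, since otherwise $A\cdot H\leq-D\cdot H$. So $M=-B$, where $B$ is effective and kills $\xi$; in particular $B\ne0$. Now $A$ and $D$ lie in the closed positive cone and $A\cdot D=-2B\cdot D\leq0$. By the Hodge index theorem, $A=D-2B$ is numerically a non-negative multiple of $D$.
\end{proof}

\begin{lemma}\label{lem:closed}
Let $R$ be an effective $\Q$-divisor with $(N-2R)\cdot H\geq0$. Assume that there are connections $u$ and $q$ with poles bounded by $R$ and $2R$ respectively. Then the forms $u_adx_a$ are closed.
\end{lemma}
\begin{proof}
The form $\theta$ is a section of $\Omega^1_S\otimes N^{-1}(\lfloor2R\rfloor)$. On a general line this bundle is a sum of line bundles of negative degree. Hence $\theta=0$ and $du_a\wedge dx_a=0$.
\end{proof}

\begin{lemma}\label{lem:fibration}
There is a morphism $\varphi:S\to\PP^1$ with connected fibers such that $N$ is numerically a positive multiple of a fiber.
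\end{lemma}
\begin{proof}
Suppose first that $N$ is not nef. Write $N=P+R$ and blow up so that \eqref{eq:vanishing} holds. We have $(P-R)^2=0$ and $(P-R)\cdot P>0$, so $N-2R=P-R$ has non-negative intersection with $H$. By \eqref{eq:vanishing} and Lemma \ref{lem:closed}, $N$ has a flat connection outside $R$. Then $c_1(N)$ is a complex combination of the components of $R$. This contradicts $N\cdot P>0$.

So $N$ is nef. Lemma \ref{lem:half} gives an effective divisor $B\equiv bN$, with $0<b\leq1/2$, and an affine connection $u$ with poles bounded by $B$. If a multiple of $B$ moves, its moving part is nef and orthogonal to $N$. It is then proportional to $N$ and free of base points, and Stein factorization gives $\varphi$. Let us assume that no multiple of $B$ moves and find a contradiction.

Under this assumption, an effective divisor numerically proportional to $N$ is a rational multiple of $B$. Each connected component of $B$ has square zero and is orthogonal to $N$, hence numerically proportional to it. So $B$ is connected. Moreover,
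\begin{equation}\label{eq:noforms}
\text{every closed rational $1$-form with poles in the support of $B$ is zero.}
\end{equation}
Indeed, non-zero residues would give a linear relation among the classes of the components of $B$, and a form without residues is exact. Either way, a non-zero form would produce a non-constant rational function with poles in $B$.

Put $R=B/2b$, so that $B\leq R$ and $2R\equiv N$. Lemma \ref{lem:half} for $D=2N$ gives a projective connection with poles bounded by $2R$. By Lemma \ref{lem:closed}, the forms $u_adx_a$ are closed. Take $k\geq1$ and a section $s$ of $N^k$ with divisor $2kR$. The forms $ku_adx_a+ds_a/s_a$ glue, so they vanish by \eqref{eq:noforms}. Thus $ds_a\wedge dx_a=0$. In particular $x_a$ is locally constant on $B$, and we normalize it to be zero there.

At a point of $B\cap C_0$ the function $x_a$ is a submersion, so $s_a=\sigma_a(x_a)$ for a holomorphic germ $\sigma_a$ of some order $l\geq1$. By the identity theorem, the same holds all along the connected curve $B$. Hence the equations $x_a=0$ define a divisor $\Gamma$ with $\operatorname{div}(s)=l\Gamma$.

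If $k$ divides $l$, then $N$ has a section $t$ with divisor $(l/k)\Gamma$ and $t^k=s$. The closed form $dx_a/t_a$ contradicts \eqref{eq:noforms}. Otherwise, $\sigma_a^{-1/k}dx_a$ has a unique primitive that is $x_a^{1-l/k}$ times a unit. Its $k$-th power does not depend on the branch or on the chart. It defines a meromorphic function near $B$ with divisor $(k-l)\Gamma$. The level curves close to $B$ are compact and homologous to $|k-l|\Gamma$. So a multiple of $B$ moves, again a contradiction.
\end{proof}

\subsection{Invariance of the Fibers}
Let $C\subset S$ be a non-singular rational curve that is not contained in a fiber of $\varphi$. Denote by $\mathcal J$ the sheaf on $C$ of formal vector fields
$$
\xi=\sum_{j\geq0}b_j\,(\tau_a-x_a)^j\,\partial/\partial\tau_a,\qquad b_j\in\OO_C,
$$
glued by $\tau_a=h_{ab}(\tau_b)$. Differentiation along $C$ with $\tau_a$ fixed defines a connection $\nabla$ on $\mathcal J$. The coefficients of $\nabla\xi$ are $db_j-(j+1)b_{j+1}dx_a$.

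\begin{lemma}\label{lem:jets}
We have $H^0(C,\Omega^1_C\otimes\mathcal J)=0$.
\end{lemma}
\begin{proof}
Otherwise $\mathcal J$ has a non-zero section vanishing at a point $\infty\in C$. The first non-zero coefficient $b_j$ of a section is a section of $N^{1-j}|_C$, so the order of vanishing is at most $N\cdot C$. Choose $\xi\neq0$ with maximal order $e\geq1$ at $\infty$. Let $v\neq0$ be a vector field on $C$ with a double zero at $\infty$. Then $\nabla_v\xi$ has order at least $e+1$, so it is zero. Hence $db_j=(j+1)b_{j+1}dx_a$ for all $j$. This forces all the $b_j$ to have order at least $e+1$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:invariant}
We have $dx_a\wedge d\varphi=0$.
\end{lemma}
\begin{proof}
For $k\geq1$, the bundle $N^k$ is numerically the pull-back of an ample $\Q$-divisor. Koll\'ar's theorem \cite[Corollary 10.15]{Kol1} then says that $R^1\varphi_*(K_S\otimes N^k)$ is torsion free and that $H^1(\PP^1,\varphi_*(K_S\otimes N^k))=0$. By Serre duality and relative duality, the natural injection
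\begin{equation}\label{eq:leray}
H^1(\PP^1,\varphi_*N^{-k})\to H^1(S,N^{-k})
\end{equation}
is bijective. In particular $\varphi_*N^{-1}\ne0$, so $N$ is represented by a divisor contained in fibers.

Let $T$ be the orbifold base of $\varphi$. It is $\PP^1$ with a point of order $e$ under each fiber whose multiplicities have greatest common divisor $e$. Since $N$ is orthogonal to the components of the fibers, Zariski's lemma shows that it is the pull-back of a line bundle $N_T$ on $T$. The left side of \eqref{eq:leray} is $H^1(T,N_T^{-k})$.

A {\em formal frame} over an open set of $S$ is a collection of series
$$
w_a=x_a+\sum_{j\geq1}c_{a,j}z^j,\qquad w_a=h_{ab}(w_b),
$$
with holomorphic coefficients and $c_{a,1}$ invertible. The frames modulo $z^{k+1}$ form a principal bundle $\mathcal P_k$ with group $\operatorname{Aut}(\C[z]/z^{k+1})$, and $\mathcal P_1$ is the frame bundle of $N$. The classes of liftings of $\mathcal P_k$ to the next group form an affine space over $H^1(S,N^{-k})$. Suppose that $\mathcal P_k$ comes from $T$. Liftings over $T$ exist, as there is no coherent $H^2$, and their classes form an affine space over $H^1(T,N_T^{-k})$. By \eqref{eq:leray}, one of them pulls back to $\mathcal P_{k+1}$. By induction, the whole tower comes from $T$.

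Thus, for small orbifold charts $U_i\to T$, there are frames $w^i$ on $S\times_TU_i$ such that $w^j=w^i\circ g_{ij}$, where the coefficients of $g_{ij}(z)$ are functions on $U_i\times_TU_j$. The $1$-forms
$$
\Theta_i=\frac{dw^i_a}{\partial_zw^i_a}\,\partial_z,
$$
with values in formal vector fields, do not depend on $a$. They satisfy
\begin{equation}\label{eq:gauge}
\Theta_j=g_{ij}^*\Theta_i+\frac{dg_{ij}}{\partial_zg_{ij}}\,\partial_z.
\end{equation}

Restrict $\Theta_i$ to $C\times_TU_i$, take its trace under the finite map $C\times_TU_i\to U_i$, divide by the degree, and pull back. The resulting holomorphic forms $\Theta'_i$ also satisfy \eqref{eq:gauge}, because the $g_{ij}$ are defined over the base. Hence the differences $\Theta_i|_C-\Theta'_i$, transported by the frames, glue to a section of $\Omega^1_C\otimes\mathcal J$. It is zero by Lemma \ref{lem:jets}. Looking at the constant term in $z$, we see that the restriction of $dx_a/c_{a,1}$ to $C$ is locally a pull-back from the base.

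Now take a general point $Q\in S$, and let $C$ be a general conic tangent at $Q$ to the fiber of $\varphi$. Since $\varphi|_C$ is ramified at $Q$, the form $dx_a$ vanishes on $T_QC$.
\end{proof}

\begin{proof}[End of the proof of Proposition \ref{prop:root}]
By transversality along $C_0$, the function $\varphi$ extends to a first integral of $\GG$ near $C_0$ in $\PP^m$. It is rational by (G). A meromorphic first integral of a regular foliation is locally a function of $x_a$, so it has no indeterminacy. By Stein factorization and the rationality of $W$, the foliation is given by a morphism $\Phi_0:W\to\PP^1$ with connected fibers. Each fiber is a multiple $eL_0$ of a compact leaf. We have to show that $e=1$.

Let $L$ be a general fiber. The monodromy on $H^*(L,\C)$ around $eL_0$ has order dividing $e$, since the family becomes smooth after a base change of order $e$ and normalization. So the global monodromy factors through the orbifold fundamental group of the base. This group is a quotient of $\pi_1(W)=1$. By the invariant cycle theorem \cite[4.1.1]{Del}, the restriction $H^i(W,\C)\to H^i(L,\C)$ is onto. Hence $H^i(L,\OO_L)=0$ for $i>0$. As $\OO(L_0)|_{L_0}$ is numerically trivial, we obtain
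$$
1=\chi(\OO_L)=\chi(\OO_{eL_0})=e\,\chi(\OO_{L_0}),
$$
and therefore $e=1$.
\end{proof}

\section{The First Integral}
Here we prove part a) of Theorem \ref{th:structure}.

\subsection{Extension of Projective Structures}
If a transverse projective structure on a projective manifold has finite monodromy, then over a finite \'etale covering $N$ is the pull-back of $T\PP^1$ by the developing map. So $N$ has positive degree on the curves not contained in leaves. Moreover $N^{-2}$ has no non-zero sections, and hence there is no other transverse projective structure.

\begin{proposition}\label{prop:extension}
Let $\GG$ be a regular codimension one foliation on a projective manifold $W$ of dimension at least two. Let $G\subset W$ be a connected non-singular hypersurface transverse to $\GG$. If $\GG|_G$ has a transverse projective structure with finite monodromy, then this structure extends to $W$.
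\end{proposition}
\begin{proof}
Let $S\subset W$ be a general complete intersection surface of hyperplane sections, with $S=W$ in dimension two. A dimension count shows that the functions $x_a|_S$ have isolated critical points. The curve $C=S\cap G$ is non-singular and irreducible, and $N\cdot C>0$. If $-N$ were pseudoeffective on $S$, it would be big by (Z), against (B). So $N$ is pseudoeffective. Let us find a projective connection $q$ on $S$ with $dq_a\wedge dx_a=0$.

Assume that $N$ is nef. For $k\geq1$ and small rational $\epsilon>0$, the divisor $kN+\epsilon C$ is nef and big. Hence $H^1(S,N^{-k}(-C))=0$ by (V). Let $Q_a(x_a)$ be the given structure. The vanishing for $k=2,3$ provides a holomorphic $q$ and a holomorphic prolongation $r$ whose restrictions to $C$ are $Q_a(x_a)$ and $Q'_a(x_a)$. Then $\vartheta$ pulls back to zero on $C$, so it defines a map
$$
\OO(2N+C)\to\Omega^1_S(\log C).
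$$
Since $2N+C$ is big, (B) gives $\vartheta=0$.

Assume that $N=P+R$ is not nef. On a blowing-up of $S$ where \eqref{eq:vanishing} holds, we find $q$ and $r$ with poles bounded by $\lfloor2R\rfloor$ and $\lfloor3R\rfloor$. Then $\vartheta$ defines a map
$$
\OO(2N-\lfloor3R\rfloor)\to\Omega^1_S(\log R).
$$
We have $2N-\lfloor3R\rfloor\geq2P-R$. The last divisor is big, because its square is $3P^2>0$ and its product with $P$ is positive. Again $\vartheta=0$. The connection $q$ descends to $S$, with poles in $R$.

In both cases $q_a$ is a meromorphic function of $x_a$ near the non-critical points. The same holds near a critical point: apply the identity theorem starting from a nearby point of the same level curve. So the polar divisor $\Gamma$ of $q$ has local equations $(x_a-c_a)^l$. Their quotients are locally constant on the support of $\Gamma$, whence $\Gamma^2=0$. In the second case the support of $R$ is negative definite, so $\Gamma=0$ there as well.

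We have obtained a transverse projective structure along $S$, and thus on a neighborhood of $S$ in $W$. By Serre vanishing there is a rational projective connection on $W$. Applying (G) to the difference, we extend $q$ to a rational projective connection on $W$, which still satisfies $dq_a\wedge dx_a=0$. Its polar divisor misses $S$, so it is empty. By uniqueness, the structure induced on $G$ is the given one.
\end{proof}

\subsection{General Plane Sections}
Fix a central model of $\MM$. The morphism $\pi$ factors through the blowing-up of the origin, and this gives a morphism $p:X\to\PP^{n-1}$. The fiber $K$ is a connected divisor. Its components are projective, and they are dicritical by Lemma \ref{lem:dicritical}. Exactly one of them, say $W_0$, is mapped onto $\PP^{n-1}$ by $p$, and $p|_{W_0}$ is birational. Proposition \ref{prop:root} gives a submersion $\Phi_0:W_0\to\PP^1$ defining $\tilde\FF|_{W_0}$.

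\begin{proposition}\label{prop:integral}
The foliation $\FF$ has a meromorphic first integral whose pull-back $\Phi$ to $X$ extends $\Phi_0$.
\end{proposition}
\begin{proof}
Take a general line $\lambda\subset\PP^{n-1}$, and let $\Delta\subset(\C^n,\mathbf 0)$ be the corresponding plane. Then $\pi$ is an isomorphism over a neighborhood of $\Delta\setminus\{\mathbf 0\}$. By Bertini's theorem, $p^{-1}(\lambda)$ is a non-singular surface transverse to the strata of $K$. It is connected, since $K\to\PP^{n-1}$ has connected fibers. So it is a modification of $\Delta$, and
$$
K_\lambda=K\cap p^{-1}(\lambda)
$$
is a tree of non-singular rational curves. Each of these curves lies in a single component of $K$, and one of them lies in $W_0$.

Let $W\neq W_0$ and $W'$ be the components of $K$ through a node of $K_\lambda$. Let $G$ be the component of $W\cap W'$ through that node. As $p(G)$ meets a general line, $p(G)=p(W)$ is a hypersurface and $p|_G$ is generically finite. The line $\lambda$ meets this hypersurface at general points. Hence, over a dense Zariski open set $U$ of its base, the Stein factorization of $p|_W$ is a $\PP^1$-bundle in which $G$ is a finite \'etale multisection. The fundamental group of this bundle is $\pi_1(U)$, and it maps onto $\pi_1(W)$. So the image of $\pi_1(G)$ has finite index in $\pi_1(W)$.

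Suppose that $W'$ has a transverse projective structure with finite monodromy. Its restriction to $G$ extends to $W$ by Proposition \ref{prop:extension}, and the extension has finite monodromy by the previous paragraph. Starting at $W_0$ and moving along the tree, we obtain such structures on all the components of $K$ that meet $K_\lambda$. By uniqueness they agree on the intersections.

We get a transverse projective structure for $\tilde\FF$ near $K_\lambda$. Since $K_\lambda$ is simply connected, the developing map is single-valued on a neighborhood of $K_\lambda$ in $X$. We normalize it to agree with $\Phi_0$ on $W_0$. It descends to a meromorphic first integral of $\FF$ on the product of a spherical shell of $\Delta$ by a small transverse polydisc. The Hartogs-Levi theorem extends it to a neighborhood of the origin.
\end{proof}

\subsection{Absence of Critical Leaves}
Locally $\Phi$ is a meromorphic function of $x_a$. So it is a holomorphic map $X\to\PP^1$, and its critical set is open and closed in each fiber.

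Suppose that a component $W$ of $K$ contains a critical point. Then a whole connected component of a fiber of $\Phi|_W$ consists of critical points. Let $W'$ be another component of $K$ meeting $W$. By transversality, $\Phi$ is not constant on the components of $W\cap W'$. So these map onto the base curve of the Stein factorization of $\Phi|_W$, and $W'$ also contains a critical point. As $K$ is connected, we reach $W_0$, where $\Phi_0$ is a submersion. This contradiction shows that $\Phi$ is a submersion near $K$. By transversality, it is a submersion on each dicritical stratum.

Write the first integral as $f/g$, without common factors, and put $F=(f,g)$. We have $F(\mathbf 0)=\mathbf 0$, since $\Phi$ is not constant on $K$. Given a point of $K$, we make a linear change in $f,g$ so that $\Phi$ vanishes there, and we take $x=\Phi$ as a coordinate. The zeros of $g\circ\pi$ are then zeros of $f\circ\pi$, so they form an exceptional divisor. After multiplying one of the coordinates $y_j$ by a unit, we have
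\begin{equation}\label{eq:local}
f\circ\pi=xy^{\mu},\qquad g\circ\pi=y^{\mu},\qquad \mm\OO_X=(y^{\nu}),
\end{equation}
for non-zero multi-indices $\mu,\nu$. It follows that $F$ is a submersion outside $F^{-1}(\mathbf 0)$. Hence $fdg-gdf$ vanishes exactly on the codimension two set $F^{-1}(\mathbf 0)$. This proves Theorem \ref{th:structure} a).

\section{Radial Foliated Spaces and Open Books}
In this section we complete the proof of Theorem \ref{th:structure}, and we prove parts a) and c) of Theorem \ref{th:main}.

\subsection{The Milnor Fibration}
Cover $K$ by finitely many charts as in \eqref{eq:local}. In each one we have $\rho=\|\pi\|^2=|y^\nu|^2e^\psi$, with $\psi$ smooth. We take the charts so small that
$$
|y_i\,\partial\psi/\partial y_i|<1/(2\max\nolimits_j\mu_j)\quad\text{for all }i.
$$
Let $\epsilon$ be small enough for $\pi^{-1}(\overline B_\epsilon)$ to lie in their union.

Consider a point $Q$ with $\rho(Q)=\epsilon^2$ and $F(\pi(Q))=\mathbf 0$. Choose $j$ with $\mu_j>0$ and $y_j(Q)=0$. Then $\nu_j=0$, since $\rho(Q)\neq0$. Choose $i$ with $\nu_i>0$. The vector field
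$$
v=\mu_jy_i\,\partial/\partial y_i-\mu_iy_j\,\partial/\partial y_j
$$
annihilates $F\circ\pi$, while $v(\log\rho)=\mu_j\nu_i+v(\psi)$ does not vanish near $Q$. By compactness, for small $\delta$ the fibers of $F$ over $B'_\delta\setminus\{\mathbf 0\}$ are transverse to $\partial B_\epsilon$. Ehresmann's theorem gives the fibration.

For $0<\delta\ll\epsilon\ll1$, the tube $\mathcal T=\overline B_\epsilon\cap F^{-1}(B'_\delta)$ retracts by deformation onto the cone $\overline B_\epsilon\cap F^{-1}(\mathbf 0)$. So it is a contractible manifold with boundary. The set $\mathcal T^*=\mathcal T\setminus F^{-1}(\mathbf 0)$ is connected and simply connected, because we remove a subset of real codimension four. The base of the fibration $\mathcal T^*\to B'_\delta\setminus\{\mathbf 0\}$ has the homotopy type of $S^3$. The homotopy sequence shows that $\Lambda$ is connected and simply connected. This proves Theorem \ref{th:structure} b).

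\subsection{The Euler Characteristic}
We use the following theorem of A'Campo \cite{AC}. If a function on a germ of complex analytic space, possibly singular, belongs to the square of the maximal ideal, then its local monodromy has Lefschetz number zero.

Assume that $F$ is not a submersion at the origin. After a linear change we have $g\in\mm^2$. The Milnor fibration of $g$ on $(f=0)$ is the restriction of our fibration to a circle in $\{0\}\times\C^*$. This circle is null-homotopic in $B'_\delta\setminus\{\mathbf 0\}$, so the monodromy is homotopic to the identity. Its Lefschetz number is then $\chi(\Lambda)$, and we obtain $\chi(\Lambda)=0$. Therefore, if $\chi(\Lambda)\ne0$, the functions $f,g$ are part of a coordinate system and $\FF$ is an open book.

Conversely, if $\FF=(ydz-zdy=0)$, then $f/g$ is a rational function of $z/y$. This rational function is unramified because $\Phi$ is a submersion, so it has degree one. Hence $F$ is a submersion at the origin and $\chi(\Lambda)=1$.

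\subsection{Position of the Divisor}
Assume that $\FF=(ydz-zdy=0)$. Let $x_1,\ldots,x_k$ be reduced equations of the dicritical components of $E$. Their differentials at the origin are independent. Let us show that they remain so together with $dy,dz$.

Otherwise, take the first $j$ such that the span of $dx_1(\mathbf 0),\ldots,dx_j(\mathbf 0)$ meets the span of $dy,dz$ non-trivially. The intersection is a line, which we may suppose generated by $dz$. These $j$ linear forms define a subspace $L\subset\PP^{n-1}$ that is contained in $(z=0)$ but not in $(y=0)$.

The strict transform of $(x_i=0)$ by the blowing-up of the origin pulls back to a divisor of $X$ with dicritical components. Intersecting these divisors with $W_0$, we see that $W_0\cap p^{-1}(L)$ is a union of dicritical strata. But $\Phi$ is constant on its non-empty open subset lying over $L\setminus(y=0)$. This contradicts Theorem \ref{th:structure} a).

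Thus $x_1,\ldots,x_k,y,z$ are part of a coordinate system. The invariant components of $E$ are pages of the book, and there are at most two of them. A linear change in $y,z$ gives \eqref{eq:book}. The proof of Theorem \ref{th:structure} is complete.

\subsection{Dimensions Three, Four and Five}
The interior of $\Lambda$ is a Stein manifold of dimension $n-2$. So the Betti numbers $b_i$ of $\Lambda$ vanish for $i>n-2$. We also know that $b_0=1$ and $b_1=0$.

\begin{proof}[Proof of Theorem \ref{th:main} a)]
A radial germ has a central model by Proposition \ref{prop:central}. If there is a central model and $n\leq4$, then $\chi(\Lambda)=1+b_2>0$, and Theorem \ref{th:structure} c) gives \eqref{eq:book}. Finally, a germ of the form \eqref{eq:book} is resolved by blowing up the origin and then the strict transform of $(y=z=0)$. Hence it is radial.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main} c)]
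Let $c$ be the number of irreducible components of $F^{-1}(\mathbf 0)$. By duality in the contractible tube, $H^2(\mathcal T^*,\Q)=0$ and $H^3(\mathcal T^*,\Q)=\Q^c$. The Wang sequence over $S^3$ reads
$$
0\to H^2(\Lambda,\Q)\to H^0(\Lambda,\Q)\to\Q^c\to H^3(\Lambda,\Q)\to H^1(\Lambda,\Q)=0.
$$
So $\chi(\Lambda)=1+b_2-b_3=2-c$. An open book has $c=1$. Any other radial germ has $\chi(\Lambda)=0$, that is, $c=2$.
\end{proof}

\section{Examples}
We prove here Theorem \ref{th:main} b), and then we look at what happens without the control condition.

\subsection{Radial Germs that are not Open Books}
\begin{proposition}\label{prop:equivariant}
Let $\mathrm{SL}_2(\C)$ act linearly on $\C^n$ and in the standard way on $\C^2$. Let $F=(f,g):\C^n\to\C^2$ be an equivariant polynomial map whose zero set has codimension two. Then $fdg-gdf$ generates a foliation $\FF$, and $((\C^n,\mathbf 0),\emptyset,\FF)$ is a singular radial germ.
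\end{proposition}
\begin{proof}
Equivariance gives $F(\mathbf 0)=\mathbf 0$. The group is transitive on $\C^2\setminus\{\mathbf 0\}$, so $F$ is a submersion outside $F^{-1}(\mathbf 0)$. Thus $fdg-gdf$ vanishes exactly on that set.

Blow up the origin, so that \eqref{eq:control} holds. Then apply functorial order reduction \cite[Chapter 3]{Kol2} to the base ideal of the transformed pencil and the exceptional divisor. This gives a sequence of blowing-ups after which the weak transform of the ideal is trivial. Each center is non-singular, has normal crossings with the exceptional divisor, and lies in the zero set of the current weak transform. By functoriality, the action of the connected group lifts at each step.

The weak transforms are the base ideals of the successive pencils. So the centers consist of indeterminacy points of the first integral. These are singular points of the foliation, and hence the blowing-ups are admissible.

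In the end we have an equivariant morphism to $\PP^1$. Each stratum of the exceptional divisor is stable under the group, which is transitive on $\PP^1$. So the morphism is a submersion on the ambient space and on each stratum. This means that all the points are simple regular.
\end{proof}

For a first example, consider pairs $(A,v)$ formed by a symmetric $2\times2$ matrix and a vector, with the action $\gamma\cdot(A,v)=(\gamma A\gamma^t,(\gamma^t)^{-1}v)$. The map $F=Av$ is equivariant, and its zero set has codimension two. It gives the pencil of quadrics of the Introduction. In this case it suffices to blow up the origin, then the strict transform of $(v=0)$, and finally the non-singular locus where $A$ annihilates the direction $[v]\in\PP^1$.

\begin{proof}[Proof of Theorem \ref{th:main} b)]
Write $\C^n=\C^2\times\C^2\times\C\times\C^{n-5}$, with variables $u,v,t$ on the first three factors. Let the group act in the standard way on $u,v$ and trivially on the other variables. For $k\geq1$, the map
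$$
F_k=t^{2k}u+\det(u,v)^kv
$$
is equivariant. Since $\det(u,F_k)=\det(u,v)^{k+1}$, its zero set is
$$
(u=0)\cup(t=\det(u,v)=0),
$$
which has codimension two. By Proposition \ref{prop:equivariant} we get a radial germ. As $F_k$ is homogeneous of degree $2k+1$, the foliation has order $4k+1$, whereas an open book has order one.
\end{proof}

\subsection{Almost Radial Germs}
The control condition cannot be removed from Theorem \ref{th:structure}.

\begin{proposition}
Put $t=z/y$ and $\alpha=dt/t+\sqrt2\,dt/(t-1)$. The foliation $dx-\alpha=0$ on $(\C^3,\mathbf 0)$, with empty divisor, is almost radial. It has no non-constant meromorphic first integral.
\end{proposition}
\begin{proof}
Blow up the singular curve $(y=z=0)$. The exceptional divisor is $(\C,0)\times\PP^1$, with coordinates $x,t$. After clearing poles, the restriction of $dx-\alpha$ to it has no zeros. So all the points are simple regular.

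A meromorphic first integral would restrict to a non-constant rational function on the non-invariant curve $\{0\}\times\PP^1$. Near the simple zero $t_0$ of $\alpha$, this function factors through a local primitive of $\alpha$. So it is invariant under the non-trivial local involution $\iota$ that preserves this primitive. Then $\iota$ is algebraic. On the compact Riemann surface of $\iota$ we have
$$
d\log\frac{\iota}{t}+\sqrt2\,d\log\frac{\iota-1}{t-1}=0.
$$
Both logarithmic differentials have integer residues, so all these residues are zero. Hence $\iota/t$ is constant. Since $\iota(t_0)=t_0\neq0$, the involution is the identity, a contradiction.
\end{proof}

\begin{proposition}
Let $\phi$ be a meromorphic function on $(\C^{n-1},\mathbf 0)$ with indeterminacy at the origin. For all but finitely many $c\in\C$, the function
$$
\Psi=w+\frac1{\phi-c}
$$
defines an almost radial germ on $(\C\times\C^{n-1},\mathbf 0)$, with empty divisor. Its restriction to $(w=0)$ is the foliation defined by $\phi$.
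\end{proposition}
\begin{proof}
Eliminate the indeterminacy of $\phi$ by blowing up non-singular centers that lie in the successive indeterminacy loci and have normal crossings with the exceptional divisors. Near the compact fiber over the origin, the lifted map $\tilde\phi$ has finitely many critical values on the ambient space and on the strata. Let $c$ be different from all of them, and take the product of the sequence with the $w$-line.

The functions $\Psi$ and $\phi$ have the same base ideals, so the blowing-ups are admissible. Where $\tilde\phi\neq c$ we have $\partial\Psi/\partial w=1$. Where $\tilde\phi=c$ we have $d(1/\Psi)=d\tilde\phi$. Hence $\Psi$ lifts to a submersion on every stratum, and all the points are simple regular.
\end{proof}

\end{document}
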